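\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sfe}{S^{n-1}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\Ko}{\mathcal{K}_0^n}
\newcommand{\Koo}{\mathcal{K}_{(0)}^n}
\newcommand{\eps}{\varepsilon}
\renewcommand{\qedsymbol}{Q.E.D.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[The Orlicz and $L_p$ Minkowski problems for negative $p$]{The Orlicz and $L_p$ Minkowski problems for negative $p$\\ under sharp integrability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Orlicz Minkowski problem
\[
\varphi(h)\det(\nabla^2h+hI)=f\quad\text{on $\sfe$}
\]
without a normalizing constant, for functions $\varphi$ modelled on $t^{1-p}$ with any $p<0$, $p\neq-n$. On both sides of the critical exponent $-n$ it suffices that $f$ and $f^{n/(n+p)}$ are integrable, and $f$ may be replaced by a possibly singular measure with a suitable bound on small convex sets. For $\varphi(t)=t^{1-p}$ we determine all convex functions $Y\geq0$ for which $\int Y(f)<\infty$ guarantees a solution having the symmetries of $f$.
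\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$. By a \emph{convex body} we mean a compact convex subset of $\R^n$ with interior points, and $\Ko$ stands for the convex bodies containing the origin $o$. The support function of a convex body $K$ is denoted by $h_K$. Its \emph{surface area measure} $S_K$ is the image on $\sfe$, under the Gauss map, of the Hausdorff measure $\HH$ on $\partial K$. Prescribing $S_K$ is the classical Minkowski problem (see Schneider \cite[Chapter 8]{SCH}).

In Lutwak's $L_p$ Minkowski problem \cite{Lut} one prescribes $d\mu=h_K^{1-p}\,dS_K$ instead. When $d\mu=f\,d\HH$, this means that $h=h_K$ is an Alexandrov solution of
\begin{equation}\label{Lp}
h^{1-p}\det(\nabla^2h+hI)=f.
\end{equation}
For $-n<p<0$, Chou and Wang \cite{CW} found a solution when $f$ lies between two positive constants, and Bianchi, B\"or\"oczky, Colesanti, Yang \cite{BBCY} did so for $f\in L_{\frac n{n+p}}(\sfe)$; see also B\"or\"oczky, Guan \cite{BG}. For $p=-n$, an identity of Kazdan--Warner type \cite{CW} excludes solutions even for certain smooth positive $f$. For $p<-n$, Guang, Li, Wang \cite{GLW} proved existence when $f$ lies between two positive constants, while Du \cite{Du} and Du, Liu, Lu \cite{DLL} showed that existence can fail if $f$ has zeros. Measures of finite support are treated for $p<0$ by Zhu \cite{Zhu} and Shan \cite{Shan}.

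The Orlicz Minkowski problem, introduced by Haberl, Lutwak, Yang, Zhang \cite{HLYZ}, is the equation
\begin{equation}\label{Orlicz}
\lambda\,\varphi(h_K)\,dS_K=d\mu .
\end{equation}
In this paper $\mu$ is always a non-trivial finite Borel measure on $\sfe$, and $\varphi:[0,\infty)\to[0,\infty)$ is always continuous with $\varphi(0)=0$ and $\varphi(t)>0$ for $t>0$. ``Increasing'' is meant in the weak sense. Unless $\varphi$ is a power, the constant $\lambda>0$ cannot be removed by dilating $K$, and it is usually regarded as an unknown. For the range corresponding to $0<p<1$ see Jian, Lu \cite{JL}; for solutions with $\lambda=1$ in the range corresponding to $p>n$ see Bryan, Ivaki, Scheuer \cite{BIS}. Our starting point is the main result of \cite{BBC}.

\begin{theorem}[Bianchi, B\"or\"oczky and Colesanti]\label{old}
Let $-n<p<0$, and let $\varphi$ be increasing with $\liminf_{t\to0^+}\varphi(t)/t^{1-p}>0$ and $\int_1^\infty1/\varphi<\infty$. If $\mu$ has a density in $L_{\frac n{n+p}}(\sfe)$, then \eqref{Orlicz} holds for some $\lambda>0$ and some $K\in\Ko$ of volume one. One can take $K$ invariant under any closed subgroup of $O(n)$ that preserves $\mu$.
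\end{theorem}

We aim at a stronger conclusion. Call the pair $(\varphi,\mu)$ \emph{fully solvable} if, for every closed subgroup $G$ of $O(n)$ preserving $\mu$,
\begin{itemize}
\item equation \eqref{Orlicz} with $\lambda=1$ has a $G$-invariant solution $K\in\Ko$, and
\item for each $v>0$, equation \eqref{Orlicz} holds for some $\lambda>0$ and some $G$-invariant $K\in\Ko$ of volume $v$.
\end{itemize}
A subset of $\sfe$ is called convex if it is the intersection of $\sfe$ with a closed convex cone. For $s>0$ put
\begin{align*}
M_\mu(s)&=\sup\{\mu(\omega):\ \omega\subset\sfe\text{ convex},\ \HH(\omega)\leq s\},\\
m_\mu(s)&=\inf\{\mu(\omega):\ \omega\subset\sfe\text{ convex},\ \HH(\omega)\geq s\}.
\end{align*}

\begin{theorem}\label{main}
The pair $(\varphi,\mu)$ is fully solvable in each of the following cases.
\begin{enumerate}
\item[(a)] $\varphi$ is increasing and, for some $p\in(-n,0)$,
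\[
\liminf_{t\to0^+}\frac{\varphi(t)}{t^{1-p}}>0\qquad\text{and}\qquad\lim_{s\to0^+}s^{p/n}M_\mu(s)=0.
\]
\item[(b)] $\int_1^\infty1/\varphi<\infty$ and, for some $p<-n$,
\[
\limsup_{t\to0^+}\frac{\varphi(t)}{t^{1-p}}<\infty\qquad\text{and}\qquad\limsup_{s\to0^+}s^{p/n}m_\mu(s)=\infty.
\]
\item[(c)] $\varphi$ is increasing, $\lim_{t\to0^+}\varphi(t)/t^{n+1}=\infty$, and $\mu\leq\tau\HH$ for some $\tau>0$.
\item[(d)] $\int_1^\infty1/\varphi<\infty$, $\lim_{t\to0^+}\varphi(t)/t^{n+1}=0$, and $\mu\geq\tau\HH$ for some $\tau>0$.
\end{enumerate}
In both {\rm(a)} and {\rm(b)}, the condition on $\mu$ holds if $\mu$ has a density $f$ with $\int_{\sfe}f^{\frac n{n+p}}\,d\HH<\infty$.
\end{theorem}

Case (a) contains Theorem~\ref{old} and improves it in three respects. The unknown factor $\lambda$ is removed. No growth of $\varphi$ at infinity is required, so $\varphi$ may be bounded. And for every $p\in(-n,0)$ some purely singular measures are admitted (Lemma~\ref{singular}). Case (b), where the exponent $\frac n{n+p}$ is negative, extends the existence of weak solutions in \cite{GLW} to Orlicz functions, which need not be monotone. Already for $\varphi(t)=t^{1-p}$ it allows densities that are unbounded or have zeros, and any finite measure may be added to them. Cases (c) and (d) reach the critical exponent from either side. By the obstruction of \cite{CW}, the function $t^{n+1}$ itself cannot be included.

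It is natural to ask which integrability of $f$ is really needed. For \eqref{Lp} we have the following answer.

\begin{theorem}\label{sharp}
Let $p<0$, $p\neq-n$, and let $Y:(0,\infty)\to[0,\infty)$ be convex, with $Y(0)=\lim_{x\to0^+}Y(x)\in[0,\infty]$. The following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(t^{1-p},f\,d\HH)$ is fully solvable for every non-negative non-trivial $f\in L_1(\sfe)$ with $\int_{\sfe}Y(f)\,d\HH<\infty$.
\item[(ii)] $\displaystyle\int_0^1Y\big(s^{-\frac{n+p}n}\big)\,ds=\infty$.
\end{enumerate}
If $p\leq2-n$, they are also equivalent to the mere existence of a solution $K\in\Ko$ of \eqref{Lp} for every such $f$.
\end{theorem}

Thus the exponent $\frac n{n+p}$ in Theorem~\ref{main} is optimal in both ranges, but for \eqref{Lp} a logarithm can be gained. For instance, if $-n<p<0$, it suffices that $f^{\frac n{n+p}}/\log(e+f)$ is integrable. The necessity of (ii) comes from the single density $|u_n|^{-(n+p)/n}$, by a version of the identity of \cite{CW,DLL} for weak solutions. For $p<-n$, counterexamples of this kind are due to \cite{Du,DLL}, and what we add is the matching existence result.

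We point out what is not proved. Our conditions do not characterize the individual measures for which there is a solution; in particular they do not cover the discrete measures of \cite{Zhu,Shan}. We do not know whether monotonicity of $\varphi$ can be dropped in (a) and (c). Finally, when $2-n<p<0$, our counterexample excludes all solutions with $S_K(\{h_K=0\})=0$, hence all origin symmetric ones, but we do not know whether it excludes the others.

Section~\ref{secsketch} outlines the argument and the organization of the paper.

\section{Notation}

We write $B^n$ for the unit ball, $V$ for volume, $\kappa_n=V(B^n)$, and $B_1=\kappa_n^{-1/n}B^n$. The total mass of $\mu$ is $|\mu|$, and integrals with no indicated domain are over $\sfe$. The convex bodies with $o$ in their interior form the family $\Koo$, and the polar $K^*$ of such a body satisfies $V(K^*)=\frac1n\int h_K^{-n}\,d\HH$. Families of convex bodies carry the Hausdorff metric, for which $K\mapsto S_K$ is weakly continuous. We recall that $\int h_K\,dS_K=nV(K)$. See \cite{SCH} for these and the following facts.

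For a positive continuous function $h$ on $\sfe$, let
$[h]=\{x\in\R^n:\langle x,u\rangle\leq h(u)\text{ for all }u\in\sfe\}$.
Then $h_{[h]}\leq h$, and $[h]$ depends continuously on $h$ in the uniform norm. Alexandrov's variational lemma \cite[Lemma 7.5.3]{SCH} states that if $g$ is continuous and $h+sg>0$, then
\begin{equation}\label{Alex}
\frac d{ds}V([h+sg])=\int g\,dS_{[h+sg]}.
\end{equation}

Let $\mathcal E$ be the family of ellipsoids of volume one centred at $o$, and let $r(E)$ be the shortest semi-axis of $E\in\mathcal E$. We have $V(E^*)=\kappa_n^2$, and $\{E\in\mathcal E:r(E)\geq\rho\}$ is compact for $\rho>0$. Every convex body $K$ contains a unique ellipsoid of maximal volume. This ellipsoid depends continuously on $K$, and by John's theorem its dilate by the factor $n$ about its centre contains $K$. We denote its centre by $z_K$ and the member of $\mathcal E$ homothetic to it by $E_K$. With $t=V(K)^{1/n}$ we obtain
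\begin{equation}\label{John}
\tfrac tnE_K\subset K-z_K\subset ntE_K,\qquad\text{and}\qquad K\subset K-K\subset2ntE_K\ \text{ if }o\in K.
\end{equation}
We put $r(K)=r(E_K)$. This is a continuous function of $K$, unchanged by translations and dilations.

Finally, for $t>0$, $K\in\Koo$ and $p<0$, let
\[
\Psi(t)=\int_t^1\frac{ds}{\varphi(s)},\qquad F(K)=\int\Psi(h_K)\,d\mu,\qquad F_p(K)=\int h_K^p\,d\mu .
\]
The function $\Psi$ is $C^1$ and decreases strictly to a limit $\Psi(\infty)\in[-\infty,0)$. It is convex if $\varphi$ is increasing.

\section{Sketch of the proof of Theorem~\ref{main}}\label{secsketch}

Formally, \eqref{Orlicz} with $\lambda=1$ is the Euler--Lagrange equation of $F+V$, a functional used with curvature flows in \cite{BIS,GLW}. If the volume is prescribed, $\lambda$ appears as a multiplier. There are two ways to lose compactness: the origin may approach $\partial K$, and $r(K)$ may tend to zero.

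Against the first we add the term $\eps V(K^*)$. It takes the place of the approximations of $\varphi$ and $f$ in \cite{BBC}, and requires nothing of $\mu$. As $\eps\to0$, its contribution to the equation concentrates where $h_K$ vanishes, and disappears on multiplication by $\varphi(h_K)$.

By \eqref{John}, the second is a question about $F$ on thin ellipsoids. In cases (a) and (c), $F$ is small there. We then use the max-min scheme of \cite{CW,BBCY,BBC}, but minimize over dilations as well as translations, and this is what gives $\lambda=1$. In cases (b) and (d), $F$ is large there. We then follow the idea of Guang, Li, Wang \cite{GLW} of deforming all ellipsoids simultaneously and following the John ellipsoids of the deformed bodies. Their Gauss curvature flow needs smooth positive data, so we replace it by the iteration of an explicit map, and conclude with Brouwer's theorem.

Section~\ref{secestimates} contains the estimates on ellipsoids, and Section~\ref{secvar} the perturbed functional. Critical points are constructed in Sections~\ref{secsub} and~\ref{secsuper}. Theorems~\ref{main} and~\ref{sharp} are proved in Sections~\ref{secmain} and~\ref{secsharp}.

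\section{Some preliminary estimates}\label{secestimates}

Given $p<0$, write $\Theta(s)=s^{p/n}M_\mu(s)$. The first lemma compares an ellipsoid with a rounder one.

\begin{lemma}\label{round}
For $p<0$ and $\delta>0$ there are $C,\gamma>0$ with the following property. For each $E\in\mathcal E$ there is $E'\in\mathcal E$, invariant under every orthogonal map preserving $E$, such that $r(E)\leq r(E')\leq Cr(E)$ and
\[
F_p(E)\leq\delta F_p(E')+C\,\Theta\big(\gamma\,r(E)^n\big).
\]
\end{lemma}
\begin{proof}
Fix $N\geq1$ with $(\sqrt2N^{-1/n})^{|p|}\leq\delta$. Let $r=r_1\leq\dots\leq r_n$ be the semi-axes of $E$, and define $E'\in\mathcal E$ by
\[
h_{E'}=\frac1\theta\sqrt{h_E^2+N^2r^2}\ \text{ on }\sfe,\qquad\text{where}\quad
\theta^n=\prod_{i=1}^n\Big(1+\frac{N^2r^2}{r_i^2}\Big)^{1/2}.
\]
Since $N^{1/n}\leq\theta\leq\sqrt{1+N^2}$ and $r(E')=r\sqrt{1+N^2}/\theta$, the bounds on $r(E')$ hold. Where $h_E\geq Nr$ we have $h_{E'}\leq\sqrt2N^{-1/n}h_E$, and so $h_E^p\leq\delta h_{E'}^p$.

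The rest of the sphere is covered by the $2n$ convex sets $\{u\in\sfe:h_E(u)\leq\pm\sqrt nNr\,u_i\}$, because each unit vector has a coordinate with $|u_i|\geq1/\sqrt n$. On each of them $h_E\leq\sqrt nNr$. As $\int h_E^{-n}\,d\HH=n\kappa_n^2$, each has $\HH$-measure at most $\gamma r^n$, where $\gamma=n\kappa_n^2(\sqrt nN)^n$. Since $h_E\geq r$, together they contribute at most $2nr^pM_\mu(\gamma r^n)=2n\gamma^{-p/n}\Theta(\gamma r^n)$ to $F_p(E)$.
\end{proof}

\begin{corollary}\label{decay}
If $p<0$ and $\lim_{s\to0^+}\Theta(s)=0$, then $F_p(E)\to0$ as $r(E)\to0$, $E\in\mathcal E$.
\end{corollary}
\begin{proof}
The function $\Theta$ is bounded on $(0,\infty)$. Apply Lemma~\ref{round} with $\delta=\frac12$ to a maximizer of $F_p$ on $\{E\in\mathcal E:r(E)\geq\rho\}$. It shows that the maximum is at most $2C\sup\Theta$, whatever $\rho$ is. Hence $\ell=\limsup_{r(E)\to0}F_p(E)$ is finite. Since $r(E')\leq Cr(E)$, the lemma now gives $\ell\leq\ell/2$.
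\end{proof}

\begin{lemma}\label{lower}
There is $c_n>0$ such that $\mu(\{h_E\leq\sqrt n\,r(E)\})\geq m_\mu(c_nr(E)^n)$ for all $E\in\mathcal E$.
\end{lemma}
\begin{proof}
Choose coordinates with $h_E(u)^2=\sum r_i^2u_i^2$, where $r=r_1\leq\dots\leq r_n$ and $\kappa_n\prod r_i=1$. We have $h_E\leq\sqrt n\,r$ on the convex set $\omega=\{u\in\sfe:r_i|u_i|\leq ru_1\text{ for }i\geq2\}$. This set is the radial projection of the box $\{1\}\times\prod_{i\geq2}[-r/r_i,r/r_i]$, on which the Jacobian $\|x\|^{-n}$ of the projection is at least $n^{-n/2}$. Thus $\HH(\omega)\geq n^{-n/2}2^{n-1}\kappa_nr^n$.
\end{proof}

The next two lemmas provide measures to which Theorem~\ref{main} applies.

\begin{lemma}\label{Jensen}
Let $p<0$, $p\neq-n$, $q=\frac n{n+p}$, and $d\mu=f\,d\HH$ with $\int f^q\,d\HH<\infty$. As $s\to0^+$, we have $s^{p/n}M_\mu(s)\to0$ if $p>-n$, and $s^{p/n}m_\mu(s)\to\infty$ if $p<-n$.
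\end{lemma}
\begin{proof}
In the first case $q>1$ and in the second $q<0$, so $x^q$ is convex. For any Borel set $\omega$ with $\HH(\omega)=s$, Jensen's inequality gives
\[
\big(s^{p/n}\mu(\omega)\big)^q=s\Big(\frac1s\int_\omega f\,d\HH\Big)^q\leq\int_\omega f^q\,d\HH .
\]
The right-hand side tends to zero with $s$, uniformly in $\omega$. It remains to enlarge the sets in the definition of $M_\mu(s)$, or to shrink those in the definition of $m_\mu(s)$, to Borel sets of measure $s$.
\end{proof}

\begin{lemma}\label{singular}
For each $p\in(-n,0)$ there is a singular measure $\mu$ with $\lim_{s\to0^+}s^{p/n}M_\mu(s)=0$.
\end{lemma}
\begin{proof}
Take $\alpha\in(|p|/n,1)$ and a singular Cantor measure $\sigma$ on $[0,1]$ that gives mass at most $Cl^\alpha$ to intervals of length $l$. Let $\mu$ be the image of the product measure $\sigma^{n-1}$ under $x\mapsto(x,1)/\|(x,1)\|$. If $\omega$ is convex and $\HH(\omega)\leq s$, then its preimage in $[0,1]^{n-1}$ is convex, of volume at most $n^{n/2}s$. By John's theorem the preimage lies in an ellipsoid $z+AB^{n-1}$ with $\det A\leq C's$, and we may take $A$ lower triangular with positive diagonal. When $x_1,\dots,x_{i-1}$ are fixed, the coordinate $x_i$ of a point of this ellipsoid is confined to an interval of length $2A_{ii}$. Fubini's theorem gives $\mu(\omega)\leq\prod_iC(2A_{ii})^\alpha\leq C''s^\alpha$.
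\end{proof}

\section{The perturbed functional and its variational formula}\label{secvar}

In Sections~\ref{secvar}--\ref{secsuper} we assume that $\varphi$ is increasing or that $\Psi(\infty)>-\infty$. In either case there is a constant $C$ with
\begin{equation}\label{linear}
\Psi(t)\geq-C(1+t)\qquad\text{for }t>0.
\end{equation}
We fix a closed subgroup $G$ of $O(n)$ preserving $\mu$. In order to treat both parts of full solvability together, let $T$ be either $(0,\infty)$ (the \emph{free case}) or $\{v^{1/n}\}$ (the \emph{constrained case}). A \emph{$T$-solution} is a $G$-invariant $K\in\Ko$ with $V(K)^{1/n}\in T$ that satisfies \eqref{Orlicz} for some $\lambda>0$, with $\lambda=1$ in the free case. We work in the space
\[
\mathcal X=\{K\in\Koo:\ K\text{ is $G$-invariant and }V(K)^{1/n}\in T\}.
\]
For $\eps\in(0,1]$, a positive continuous function $h$ on $\sfe$ and $K\in\Koo$, define
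\[
J_\eps(h)=\int\Psi(h)\,d\mu+\frac\eps n\int h^{-n}\,d\HH,\qquad
I_\eps(K)=J_\eps(h_K)+V(K)=F(K)+\eps V(K^*)+V(K).
\]
Note that $J_\eps(h)$ decreases when $h$ increases.

\begin{lemma}\label{compact}
For $\rho>0$ and $b\in\R$, the set $\{K\in\Koo:r(K)\geq\rho,\ I_\eps(K)\leq b\}$ is compact. Its members lie in a ball $RB^n$ with $R$ independent of $\eps$.
\end{lemma}
\begin{proof}
By \eqref{John}, any $K$ in this set satisfies
\begin{equation}\label{diam}
K\subset C_\rho V(K)^{1/n}B^n
\end{equation}
with $C_\rho$ depending only on $n$ and $\rho$. Hence \eqref{linear} gives $b\geq V(K)-C'(1+V(K)^{1/n})$. As $n\geq2$, this bounds $V(K)$ and yields $R$. Now $F(K)$ is bounded below, so $V(K^*)\leq C''/\eps$. Since also $K^*\supset R^{-1}B^n$, the polars are uniformly bounded for fixed $\eps$; that is, the bodies $K$ contain a fixed ball about $o$. We conclude by the Blaschke selection theorem and the continuity of $r$ and $I_\eps$.
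\end{proof}

For $K\in\mathcal X$ consider the measures
\[
d\mu_K=\frac{d\mu}{\varphi(h_K)}+\eps h_K^{-n-1}\,d\HH,\qquad D_K=\lambda_KS_K-\mu_K,
\]
where $\lambda_K=1$ in the free case and $\lambda_K=\frac1{nv}\int h_K\,d\mu_K$ in the constrained case. We call $K$ \emph{$\eps$-critical} if $D_K=0$. A direction in which $I_\eps$ increases is provided by the $G$-invariant function
\[
g_K(u)=\int e^{\langle u,w\rangle}\,dD_K(w).
\]
The signed measure $D_K$ is weakly continuous in $K$ and has locally bounded total variation, so $g_K$ depends continuously on $K$ in the uniform norm. Expanding the exponential, we see that the continuous function
\[
\Delta(K)=\int g_K\,dD_K=\sum_{k=0}^\infty\frac1{k!}\Big\|\int w^{\otimes k}\,dD_K(w)\Big\|^2
\]
is non-negative. Since polynomials are dense in $C(\sfe)$, it vanishes only if $K$ is $\eps$-critical.

Whenever $h_K+sg_K>0$, put
\[
K(s)=\alpha(K,s)\,[h_K+sg_K],
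\]
where $\alpha=1$ in the free case and $\alpha(K,s)=\big(v/V([h_K+sg_K])\big)^{1/n}$ in the constrained case. Then $K(s)\in\mathcal X$ is continuous in $(K,s)$, and $K(0)=K$.

\begin{lemma}\label{ascent}
Let $K_0\in\mathcal X$. As $K\to K_0$ in $\mathcal X$, $s\to0^+$, $t\to1$ and $\xi\to o$ in $\R^n$, we have
\[
\liminf\frac{I_\eps\big(t(K(s)-\xi)\big)-I_\eps\big(t(K-\xi)\big)}s\geq\Delta(K_0).
\]
\end{lemma}
\begin{proof}
For $(K,s,t,\xi)$ near $(K_0,0,1,o)$, define
\[
\beta(K,s,t,\xi)=J_\eps\Big(t\big(\alpha(K,s)(h_K+sg_K)-\langle\xi,\cdot\rangle\big)\Big)+t^nV(K(s)).
\]
Since $h_{K(s)}\leq\alpha(K,s)(h_K+sg_K)$, we have $\beta\leq I_\eps(t(K(s)-\xi))$, with equality for $s=0$. By \eqref{Alex} and the weak continuity of surface area measures, $\partial_s\beta$ exists and is jointly continuous in the four variables. By the mean value theorem, it suffices to check that $\partial_s\beta(K,0,1,o)=\Delta(K)$.

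In the free case this derivative is $-\int g_K\,d\mu_K+\int g_K\,dS_K=\Delta(K)$. In the constrained case $\partial_s\alpha(K,0)=-\frac1{nv}\int g_K\,dS_K$, so the derivative is
\[
-\int g_K\,d\mu_K+\frac1{nv}\int g_K\,dS_K\int h_K\,d\mu_K=\Delta(K).\qedhere
\]
\end{proof}

We now show that the perturbation can be removed.

\begin{lemma}\label{limit}
Suppose that there are $\rho>0$ and $b\in\R$ such that, for all small $\eps>0$, some $\eps$-critical $K\in\mathcal X$ satisfies $r(K)\geq\rho$ and $I_\eps(K)\leq b$. Then there is a $T$-solution.
\end{lemma}
\begin{proof}
Take $\eps_i\to0$ and corresponding bodies $K_i$, and write $h_i=h_{K_i}$, $\lambda_i=\lambda_{K_i}$. By Lemma~\ref{compact}, $K_i\subset RB^n$. Multiplying $\lambda_iS_{K_i}=\mu_{K_i}$ by $\varphi(h_i)$, we get
\begin{equation}\label{perturbed}
\lambda_i\varphi(h_i)\,dS_{K_i}=d\mu+\eps_i\varphi(h_i)h_i^{-n-1}\,d\HH .
\end{equation}
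In the free case this gives $|\mu|\leq\HH(\partial K_i)\max_{[0,R]}\varphi$, so $V(K_i)$ is bounded away from zero by \eqref{diam}. In both cases we may therefore assume that $K_i$ tends to a $G$-invariant convex body $K\in\Ko$ with $V(K)^{1/n}\in T$.

Since $\int h_K\,dS_K>0$, there is $\eta>0$ with $\int(h_K-\eta)_+\,dS_K>0$. In the identity
\[
\lambda_i\int(h_i-\eta)_+\,dS_{K_i}=\int(h_i-\eta)_+\,d\mu_{K_i}
\]
the integral on the left has a positive limit. The right-hand side is bounded, because it only involves values of $h_i$ in $[\eta,R]$. So we may assume that $\lambda_i\to\lambda\in[0,\infty)$. It also follows that
\[
\eps_i\int h_i^{-n-1}\,d\HH\leq\lambda_iS_{K_i}(\sfe)\leq C
\]
with $C$ independent of $i$. For any $\delta>0$, splitting the sphere into $\{h_i\leq\delta\}$ and $\{h_i>\delta\}$ yields
\[
\eps_i\int\varphi(h_i)h_i^{-n-1}\,d\HH\leq C\max_{[0,\delta]}\varphi+\eps_i\,n\kappa_n\delta^{-n-1}\max_{[0,R]}\varphi .
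\]
As $\varphi(0)=0$, the mass of the last term of \eqref{perturbed} tends to zero. Since $\varphi(h_i)\to\varphi(h_K)$ uniformly and $S_{K_i}\to S_K$ weakly, we obtain \eqref{Orlicz}. Finally $\lambda>0$ because $\mu\neq0$, and $\lambda=1$ in the free case.
\end{proof}

\section{The extremal problem when thin ellipsoids have small energy}\label{secsub}

Let $\mathcal E^G$ denote the $G$-invariant members of $\mathcal E$. The supremum of the empty set is $-\infty$.

\begin{prop}\label{sub}
Let $\varphi$ be increasing. Suppose that there are $t_0\in T$, $\rho>0$ and $E_0\in\mathcal E^G$ with $r(E_0)\geq\rho$ such that
\begin{equation}\label{barrier}
\sup\big\{F(\tfrac{t_0}nE):E\in\mathcal E^G,\ r(E)=\rho\big\}+t_0^n<\inf_{t\in T}\big(F(2tE_0)+t^n\big).
\end{equation}
Then there is a $T$-solution.
\end{prop}
\begin{proof}
Fix $\eps\in(0,1]$. For $L\in\mathcal X$, let $\mathcal A(L)$ consist of the bodies $tL-x\in\Koo$ with $t>0$, $x\in\R^n$ and $tV(L)^{1/n}\in T$. The function $r$ is constant on $\mathcal A(L)$, so $I_\eps$ attains its minimum there by Lemma~\ref{compact}. The admissible pairs $(t,x)$ form a convex set, and $h_{tL-x}=th_L-\langle x,\cdot\rangle$ is an injective linear function of $(t,x)$. Since $\Psi$ and $t^n$ are convex and $h\mapsto\int h^{-n}\,d\HH$ is strictly convex, $I_\eps(tL-x)$ is strictly convex in $(t,x)$. Hence the minimizer $\widehat L\in\mathcal A(L)$ is unique. In particular it is $G$-invariant, so $\widehat L\in\mathcal X$.

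The map $L\mapsto\widehat L$ is continuous. Indeed, let $L_i\to L$ in $\mathcal X$ and $\widehat L=tL-x$. Then $tL_i-x\in\mathcal A(L_i)$ for large $i$, and so $\limsup I_\eps(\widehat{L_i})\leq I_\eps(\widehat L)$. By Lemma~\ref{compact} the bodies $\widehat{L_i}$ stay in a compact subset of $\Koo$. Each of their accumulation points lies in $\mathcal A(L)$ and minimizes $I_\eps$ there, so it equals $\widehat L$.

Consequently $I_\eps(\widehat L)$ attains its maximum on the compact set
\[
\mathcal C=\{L\in\mathcal X:V(L)=t_0^n,\ z_L=o,\ r(L)\geq\rho\}.
\]
Let $L$ be a maximizer and put $K=\widehat L$. We have $t_0E_0\in\mathcal C$, and each member of $\mathcal A(t_0E_0)$ has the form $tE_0-x\subset2tE_0$ with $t\in T$. Using \eqref{John} for the upper bound, we find
\begin{equation}\label{sandwich}
\inf_{t\in T}\big(F(2tE_0)+t^n\big)\leq I_\eps(K)\leq I_\eps(L)\leq F(\tfrac{t_0}nE_L)+t_0^n+\eps\kappa_n^2\Big(\frac n{t_0}\Big)^n .
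\end{equation}
For small $\eps$, \eqref{barrier} and \eqref{sandwich} force $r(K)=r(L)>\rho$. Moreover, \eqref{sandwich} bounds $I_\eps(K)$ from above independently of $\eps$. By Lemma~\ref{limit}, it remains to show that $K$ is $\eps$-critical.

For small $s>0$ we have $r(K(s))>\rho$, so $K(s)$ is homothetic to a member of $\mathcal C$, and therefore $I_\eps(\widehat{K(s)})\leq I_\eps(K)$. Write $\widehat{K(s)}=t_s(K(s)-\xi_s)$. Both $K(s)$ and $\widehat{K(s)}$ tend to $K=\widehat K$ as $s\to0^+$, whence $t_s\to1$ and $\xi_s\to o$. In the constrained case $t_s=1$. Thus $t_s(K-\xi_s)\in\mathcal A(K)$ for small $s$, and
\[
I_\eps\big(t_s(K(s)-\xi_s)\big)\leq I_\eps(K)\leq I_\eps\big(t_s(K-\xi_s)\big).
\]
Lemma~\ref{ascent} gives $\Delta(K)\leq0$, so $K$ is $\eps$-critical.
\end{proof}

\section{Critical points when thin ellipsoids have large energy}\label{secsuper}

\begin{prop}\label{super}
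Let $\Psi(\infty)>-\infty$, and suppose that for every $t>0$
\begin{equation}\label{large}
\limsup_{\rho\to0^+}\ \min\{F(tE):E\in\mathcal E,\ r(E)=\rho\}=\infty .
\end{equation}
Then there is a $T$-solution.
\end{prop}
\begin{proof}
Adding a constant to $\Psi$ only shifts $F$ and $I_\eps$ by a constant, so we may assume that $\Psi>0$. Fix $t_0\in T$, and set
\[
\mathcal Z=\{K\in\mathcal X:V(K)=t_0^n,\ z_K=o,\ E_K=B_1\}.
\]
The members of $\mathcal Z$ contain $\frac{t_0}nB_1$. Hence there is $b>0$ such that $I_\eps\leq b$ on $\mathcal Z$ for all $\eps\in(0,1]$. Let $t_1=2n(b+1)^{1/n}$. By \eqref{large} there is $\rho\in(0,r(B_1))$ such that $F(t_1E)>b+1$ for all $E\in\mathcal E$ with $r(E)=\rho$. By \eqref{John}, each $K\in\mathcal X$ satisfies $V(K)>b+1$ or $K\subset t_1E_K$. Therefore
\begin{equation}\label{wall}
I_\eps(K)>b+1\qquad\text{whenever }K\in\mathcal X\text{ and }r(K)=\rho .
\end{equation}
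Fix $\eps\in(0,1]$. The set $\mathcal N=\{K\in\mathcal X:r(K)\geq\rho,\ I_\eps(K)\leq b+1\}$ contains $\mathcal Z$, and is compact by Lemma~\ref{compact}. By Lemma~\ref{limit}, it suffices to find an $\eps$-critical body in $\mathcal N$. Suppose that there is none.

We first construct a deformation of $\mathcal X$ that misses $\mathcal Z$. Since $\Delta>0$ on $\mathcal N$, Lemma~\ref{ascent} and compactness provide $c,s_0>0$ such that $K(s)$ is defined and
\[
I_\eps(K(s))\geq I_\eps(K)+cs\qquad\text{for }K\in\mathcal N\text{ and }0\leq s\leq s_0 .
\]
Let $\chi=\min\{1,b+1-I_\eps\}$ on $\mathcal N$, and $\chi=0$ elsewhere. By \eqref{wall}, $\chi$ is continuous on $\mathcal X$. So $\Gamma(K)=K(s_0\chi(K))$ defines a continuous map $\Gamma:\mathcal X\to\mathcal X$, which fixes every body outside $\mathcal N$ and does not decrease $I_\eps$. Choose an integer $k>b/(cs_0)$. If $\Gamma^k(K)\in\mathcal Z$, then $K,\Gamma(K),\dots,\Gamma^k(K)$ all lie in $\mathcal N$ and satisfy $I_\eps\leq b$. Thus $\chi=1$ at each of them, and $b\geq I_\eps(K)+kcs_0>b$, which is absurd. Hence
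\begin{equation}\label{miss}
\Gamma^k(\mathcal X)\cap\mathcal Z=\emptyset .
\end{equation}

Next we show that \eqref{miss} is impossible. Let $W$ be the vector space of pairs $(A,y)$, where $y\in\R^n$ is fixed by $G$, and $A$ is a symmetric matrix that commutes with $G$ and, in the constrained case, has trace zero. On the open set $\Omega=\{(A,y)\in W:y\in\operatorname{int}B_1\}$ define
\[
\iota(A,y)=t_0e^A(B_1+y)\in\mathcal X .
\]
Define $\pi:\mathcal X\to W$ by letting $\pi(K)$ be the unique pair $(A,y)$ with
\[
t_0e^AB_1=V(K)^{1/n}E_K\qquad\text{and}\qquad t_0e^Ay=z_K .
\]
Both maps are continuous, $\pi\circ\iota$ is the identity of $\Omega$, and $\pi^{-1}(0)=\mathcal Z$. The set $\iota^{-1}(\mathcal N)$ is the image under $\pi$ of the ellipsoids belonging to $\mathcal N$, so it is a compact subset of $\Omega$. Outside this subset, $P=\pi\circ\Gamma^k\circ\iota$ is the identity. We may therefore extend $P$ by the identity to a continuous map of $W$. The map $x\mapsto x-P(x)$ is continuous and bounded on $W$, so it has a fixed point $x$ by Brouwer's theorem. Then $P(x)=0$, and $x\in\Omega$ because $0\in\Omega$. This means that $\Gamma^k(\iota(x))\in\mathcal Z$, contradicting \eqref{miss}.
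\end{proof}

\section{The proof of Theorem~\ref{main}}\label{secmain}

The last assertion of the theorem is Lemma~\ref{Jensen}. For the rest, we must find a $T$-solution for each choice of $G$ and $T$.

\emph{Cases {\rm(a)} and {\rm(c)}.} We claim that for each $t>0$
\begin{equation}\label{small}
\limsup_{E\in\mathcal E,\ r(E)\to0}F(tE)\leq|\mu|\Psi(\infty).
\end{equation}
Let $R>1$. In case (a), $1/\varphi(s)$ is at most a constant times $s^{p-1}$ on $(0,R]$, so there is $C_R$ with $\Psi(s)\leq\Psi(R)+C_Rs^p$ for all $s>0$. Hence
\[
F(tE)\leq|\mu|\Psi(R)+C_Rt^pF_p(E).
\]
We apply Corollary~\ref{decay} and then let $R\to\infty$. In case (c), for each $\eta>0$ there is $C_{R,\eta}$ with $\Psi(s)\leq\Psi(R)+\eta s^{-n}+C_{R,\eta}s^{-1}$ for all $s>0$. Here $F_{-n}(E)\leq\tau n\kappa_n^2$, while $F_{-1}(E)\to0$ by Corollary~\ref{decay}, since $M_\mu(s)\leq\tau s$. Letting $\eta\to0$ and $R\to\infty$, we obtain \eqref{small} again.

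Put $\Lambda=\inf_{t\in T}(F(2tB_1)+t^n)$. There is $t_0\in T$ such that
\begin{equation}\label{gap}
|\mu|\Psi(\infty)+t_0^n<\Lambda .
\end{equation}
In the constrained case this holds because $\Psi>\Psi(\infty)$. In the free case, $F(2tB_1)+t^n$ is at least $F(2B_1)$ for $t\leq1$, and it attains its minimum on $[1,\infty)$ by \eqref{linear}. Thus $\Lambda>|\mu|\Psi(\infty)$, and any small $t_0$ will do. By \eqref{small} and \eqref{gap}, condition \eqref{barrier} holds with $E_0=B_1$ and small $\rho$, so Proposition~\ref{sub} applies.

\emph{Cases {\rm(b)} and {\rm(d)}.} The function $\Psi_0=\Psi-\Psi(\infty)$ is positive and decreasing. If $E\in\mathcal E$ and $r(E)=\rho$, then Lemma~\ref{lower} gives
\[
F(tE)\geq|\mu|\Psi(\infty)+\Psi_0(t\sqrt n\,\rho)\,m_\mu(c_n\rho^n).
\]
Note that $\Psi_0(s)\geq\int_s^{2s}1/\varphi$. In case (b) it follows that $\Psi_0(s)\geq cs^p$ for some $c>0$ and all small $s$, and by assumption $\limsup_{\rho\to0^+}\rho^pm_\mu(c_n\rho^n)=\infty$. In case (d) it follows that $s^n\Psi_0(s)\to\infty$ as $s\to0^+$, and $m_\mu(c_n\rho^n)\geq\tau c_n\rho^n$. In both cases \eqref{large} holds, and Proposition~\ref{super} applies. \qed

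\section{The proof of Theorem~\ref{sharp}}\label{secsharp}

In this section $\varphi(t)=t^{1-p}$ with $p<0$, $p\neq-n$. We put $a=\frac{n+p}n$, so that $a<1$ and $a\neq0$. First we observe that for this $\varphi$, the limit in Theorem~\ref{main}\,(a) is only needed along a sequence.

\begin{prop}\label{sequence}
If $-n<p<0$ and $\liminf_{s\to0^+}s^{p/n}M_\mu(s)=0$, then $(t^{1-p},\mu)$ is fully solvable.
\end{prop}
\begin{proof}
The measure $h_K^{1-p}\,dS_K$ is homogeneous of degree $n-p\neq0$ in $K$, so it suffices to find a $T$-solution for $T=\{1\}$ and a given $G$. Take $C,\gamma$ from Lemma~\ref{round} with $\delta=\frac13(2n)^p$, and choose $\rho\in(0,r(B_1))$ with $C\Theta(\gamma\rho^n)\leq\delta F_p(B_1)$. Let $E_0$ maximize $F_p$ on $\{E\in\mathcal E^G:r(E)\geq\rho\}$. If $E\in\mathcal E^G$ and $r(E)=\rho$, then Lemma~\ref{round} gives $F_p(E)\leq2\delta F_p(E_0)$, that is, $F_p(\frac1nE)\leq\frac23F_p(2E_0)$. Since $F=(F_p-|\mu|)/|p|$, condition \eqref{barrier} holds, and Proposition~\ref{sub} applies.
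\end{proof}

Next comes the counterexample. The identity behind it is the one of \cite{CW,DLL}; we derive the case we need without assuming any smoothness.

\begin{prop}\label{counter}
Let $f_0(u)=|u_n|^{-a}$. No $K\in\Ko$ with $S_K(\{h_K=0\})=0$ satisfies $h_K^{1-p}\,dS_K=f_0\,d\HH$. If $p\leq2-n$, then no $K\in\Ko$ at all satisfies this equation.
\end{prop}
\begin{proof}
Suppose that $K\subset RB^n$ is a solution, and write $h=h_K$. The equation shows that $h>0$ $\HH$-almost everywhere, and that $dS_K=h^{p-1}f_0\,d\HH$ on $\{h>0\}$.

Assume first that $S_K(\{h=0\})=0$. Then $S_K$ is absolutely continuous, so $\HH$-almost every $x\in\partial K$ is the gradient of $h$ in $\R^n$ at the exterior unit normal at $x$. The divergence theorem for the field $(0,\dots,0,x_n)$ gives
\begin{equation}\label{div}
\int u_n\,\partial_nh\,dS_K=V(K).
\end{equation}
Write $u=(y,s)/\sqrt{1+s^2}$ with $y\in S^{n-2}$ and $s\in\R$, so that $d\HH=(1+s^2)^{-n/2}\,ds\,d\mathcal H^{n-2}(y)$. Set
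\[
H(s)=H_y(s)=h(y,s),\qquad w(s)=|s|^{-a}(1+s^2)^{-(n-1)a/2}.
\]
By the homogeneity of $h$,
\[
h\,dS_K=H^pw\,ds\,d\mathcal H^{n-2}(y),\qquad\frac{u_n\partial_nh}h=\frac{sH'}H .
\]
Since $h$ and $\partial_nh$ are bounded on $\sfe$, both $H^pw$ and $s(H^p)'w$ are integrable on $S^{n-2}\times\R$.

Fix $y$ such that these two functions are integrable in $s$ and $H>0$ almost everywhere; this holds for almost every $y$. The convex function $H\geq0$ has at most one zero. It cannot vanish at a point $s_0\neq0$, for then $H^p\to\infty$ at $s_0$, and $(H^p)'$ would not be integrable near $s_0$. So $U=swH^p$ is locally absolutely continuous on $\R\setminus\{0\}$, and its derivative
\[
U'=\Big(p\,\frac{sH'}H+1-a-(n-1)a\,\frac{s^2}{1+s^2}\Big)H^pw
\]
is integrable. Therefore $U$ has limits at $0^\pm$ and at $\pm\infty$, and all of them vanish because $U/s$ is integrable. Thus $\int_\R U'\,ds=0$. Integrating over $y$, and using \eqref{div} and $(1-a)n=-p$, we get
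\[
0=pV(K)+(1-a)nV(K)-(n-1)a\int u_n^2h\,dS_K=-(n-1)a\int u_n^2h^pf_0\,d\HH .
\]
This is impossible because $a\neq0$.

For the second statement it now suffices to show that $h$ has no zero on $\sfe$ when $p\leq2-n$. If $h(u_0)=0$, then $h(u)\leq R\|u-u_0\|$, and so
\[
\int\|u-u_0\|^{p-1}f_0(u)\,d\HH(u)\leq R^{1-p}S_K(\sfe)<\infty .
\]
If $a>0$, then $f_0\geq1$, and the integral diverges since $p-1\leq1-n$. If $a<0$, then $|u_n|\geq c\delta$ on at least half of the cap of small radius $\delta$ about $u_0$, with $c>0$ depending on $n$. This cap contributes at least a constant times $\delta^{p-1-a+n-1}=\delta^{(n-1)a-2}$, which is unbounded as $\delta\to0$. In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that (ii) fails. The distribution of $|u_n|$ has density proportional to $(1-s^2)^{(n-3)/2}$ on $(0,1)$, so $f_0$ and $Y(f_0)$ are integrable. The function $f_0$ is even, and an origin symmetric convex body has positive support function. By Proposition~\ref{counter} there is no such solution for $f_0$, so (i) fails. If $p\leq2-n$, there is no solution at all.

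Now assume (ii). A linear substitution shows that
\begin{equation}\label{diverge}
\int_0^{s_0}Y(cs^{-a})\,ds=\infty\qquad\text{for all }c,s_0>0.
\end{equation}
Let $f$ be as in (i), and let $d\mu=f\,d\HH$.

Let $-n<p<0$, so that $0<a<1$. Then $Y$ is unbounded at infinity, hence increasing on some $[x_0,\infty)$ with $x_0>0$. The function $Y_1(x)=Y(\max\{x,x_0\})$ is convex and increasing, and $Y_1(f)$ is integrable. Suppose that the hypothesis of Proposition~\ref{sequence} fails. Then there are $c,s_0>0$ such that the decreasing rearrangement $f^*$ of $f$ satisfies
\[
\int_0^sf^*(x)\,dx\geq M_\mu(s)\geq\frac{c}{1-a}\,s^{1-a}=\int_0^scx^{-a}\,dx\qquad\text{for }0<s\leq s_0 .
\]
By the Hardy--Littlewood--P\'olya majorization inequality, $\int_0^{s_0}Y_1(f^*)\,dx\geq\int_0^{s_0}Y_1(cx^{-a})\,dx$. The right-hand side is infinite by \eqref{diverge}, a contradiction. Hence Proposition~\ref{sequence} gives (i).

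Let $p<-n$, so that $a<0$. Then $Y$ is unbounded near zero, hence decreasing near zero. Suppose that the condition on $\mu$ in Theorem~\ref{main}\,(b) fails. Then there is $c>0$ such that, for every small $s$, some set $\omega$ satisfies $\HH(\omega)\geq2s$ and $\mu(\omega)\leq cs^{1-a}$. By Markov's inequality, $f\leq cs^{-a}$ on a subset of $\omega$ of measure at least $s$. Thus the left-continuous increasing rearrangement $f_*$ of $f$ satisfies $f_*(s)\leq cs^{-a}$ for small $s$. For small $s_0$ we obtain from \eqref{diverge} that
\[
\int Y(f)\,d\HH\geq\int_0^{s_0}Y(f_*(s))\,ds\geq\int_0^{s_0}Y(cs^{-a})\,ds=\infty ,
\]
again a contradiction. Hence Theorem~\ref{main}\,(b) gives (i).
\end{proof}

\end{document}
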